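# A Kawamata–Viehweg Vanishing Theorem on compact complex threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in dimension three the Kawamata–Viehweg vanishing theorem needs no Kähler assumption. If $L$ is a nef line bundle of numerical dimension $\nu$ on an arbitrary compact complex threefold $X$, with $L^3\ge 0$, then $H^q(X,K_X+L)=0$ for $q>3-\nu$. The corresponding statement is false in every dimension $\geq 5$. As an application, a compact complex threefold with semipositive anticanonical bundle and $c_1^2\neq 0$ in $H^4(X,\mathbb R)$ is Moishezon.

## §0. Introduction

Let $L$ be a nef line bundle on a compact complex manifold $X$. Its numerical dimension $\nu(L)$ is the largest integer $p$ such that $L^p\ne0$ in the Bott–Chern group $H^{p,p}_{BC}(X,\mathbb R)$. Non-vanishing in $H^{2p}(X,\mathbb R)$ is of course sufficient for this. Our main result is the following.

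**0.1 Theorem.** *Let $X$ be a compact complex manifold of dimension $3$ and $L$ a nef line bundle on $X$ with $L^3\ge0$. Then*
$$H^q(X,K_X+L)=0\qquad\text{for } q>3-\nu(L).$$
*In particular $H^2(X,K_X+L)=0$ as soon as $L^2\ne0$.*

No special metric is assumed to exist on $X$. The condition $L^3\geq0$ is automatic if $L$ is semipositive, if a multiple of $L$ is effective, or if $X$ has a Kähler or pluriclosed modification (see 1.4). We know of no nef line bundle which violates it. Versions with a boundary divisor and for normal spaces are given in 5.1 and 5.4.

For projective $X$ the theorem is due to Kawamata [Ka82] and Viehweg [Vi82]. Demailly and Peternell [DP03] proved that $H^{n-1}(X,K_X+L)=0$ on a compact Kähler $n$-fold when $L$ is nef and $L^2\ne0$, and applied the case $n=3$ to the abundance problem. Their method was developed further, within the Kähler category, in [Ca14], [GZ15] and [MQZ26].

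Without a Kähler metric, the basic result is the solution of the Grauert–Riemenschneider conjecture by Siu [Siu84] and Demailly [De85]. It concerns maximal numerical dimension, where $X$ turns out to be Moishezon, and the case $\nu=3$ of Theorem 0.1 follows quickly from their methods. The new case is $\nu=2$. Here $X$ need not be bimeromorphic to a Kähler manifold, as the product of a Hopf surface and a curve shows.

Some restriction on the dimension is necessary.

**0.2 Theorem.** *For every $n\ge5$ there are a compact complex $n$-fold $X$ and a globally generated line bundle $L$ on $X$ such that $L^2\ne0$ in $H^4(X,\mathbb R)$ and $H^{n-1}(X,K_X+L)\ne0$.*

Let us describe the proof of Theorem 0.1 for $\nu=2$. In Section 4 we derive $H^1(X,-L)=0$ from an inequality
$$\Theta\wedge\Omega>dd^c\Omega, \tag{$*$}$$
where $\Omega$ is a hermitian metric and $\Theta$ is the curvature of a mildly singular metric on $L$. The inequality is only needed almost everywhere. For a fixed $\Omega$ there is no reason why a nef bundle should carry enough curvature to beat the torsion term. So $\Omega$ has to be manufactured from $L$, and this takes three steps. Let $\alpha$ represent $c_1(L)$.

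First, $L^2\ne0$ provides a $dd^c$-closed form $\beta$ with $\int\alpha^2\wedge\beta>0$. We show that $\alpha+t\beta$ becomes a positive current after addition of some $dd^c\psi$. On a modification this yields a hermitian metric $\sigma$ with $dd^c\sigma=O(\kappa)$, for any prescribed $\kappa>0$.

Next we find a positive current $\chi=\alpha+\delta\sigma+dd^c\psi$ with $\chi^2\geq b\delta\,\omega^2$ almost everywhere, where $b$ does not depend on $\kappa$.

Finally we take, roughly, $\Theta=\chi-\delta\sigma$ and $\Omega=\chi+\delta\sigma$. Then $\Theta\wedge\Omega=\chi^2-\delta^2\sigma^2$ is at least of order $\delta$, whereas $dd^c\Omega$ is of order $\kappa\delta$. Making $\Omega$ smooth causes large errors near finitely many curves, and these are absorbed by additional curvature of $L$.

Monge–Ampère masses can be unbounded on non-Kähler threefolds [XZ26]. It is therefore essential that no step requires an upper bound for $\int\chi^2\wedge\omega$.

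In Section 6 we deduce the following algebraicity criterion.

**0.3 Theorem.** *Let $X$ be a compact complex threefold such that $-K_X$ is nef, $(-K_X)^3\ge0$ and $c_1(X)^2\ne0$ in $H^4(X,\mathbb R)$. Then $X$ is Moishezon.*

We do not know whether Theorem 0.1 holds in dimension four.

## §1. Preliminaries

All manifolds are compact and connected. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Thus a metric with local weight $e^{-\varphi}$ has curvature $dd^c\varphi$, and $\log|z|^2$ has Lelong number $1$. The Lelong number of a quasi-plurisubharmonic (quasi-psh) function $\psi$ at $x$ is denoted $\nu(\psi,x)$. The absolutely continuous part of a current $T$ is denoted $T_{ac}$.

**1.1 Definition.** *Let $\omega$ be a hermitian metric on $X$. A smooth closed real $(1,1)$-form $\alpha$ is nef if for every $\varepsilon>0$ there is a smooth function $\varphi$ with $\alpha+dd^c\varphi\ge-\varepsilon\omega$. A $\mathbb Q$-line bundle is nef if its curvature forms are.*

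**1.2 Notation.** On a threefold, an inequality between real $(2,2)$-forms means the corresponding inequality on every complex tangent $2$-plane $P$. Let $\eta\ge0$ be a $(1,1)$-form with eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$ with respect to $\omega$. We set
$$F(\eta)=\sqrt{\lambda_1\lambda_2}=\min_P\big(\eta^2_{|P}/\omega^2_{|P}\big)^{1/2}=\inf\ \tfrac12\big(s\,\eta(\xi_1)+s^{-1}\eta(\xi_2)\big).$$
The infimum runs over $s>0$ and orthonormal pairs $\xi_1,\xi_2$, with $\eta$ viewed as a hermitian form. So $F$ is concave and increasing, and $\eta^2\ge a^2\omega^2$ is equivalent to $F(\eta)\ge a$.

**1.3 Known results.** The following facts hold on any compact complex $n$-fold.

(a) [Ga77] There is a *Gauduchon metric*, i.e. a hermitian metric $g$ with $dd^cg^{n-1}=0$. Consequently the mass of a positive current $\gamma+dd^c\psi$, with $\gamma$ smooth, is bounded in terms of $\sup|\gamma|$, independently of $\psi$.

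(b) (Bott–Chern and Aeppli duality, see [Sch07].) If a closed real $(n-1,n-1)$-form $\Phi$ is non-zero in Bott–Chern cohomology, there is a smooth real $(1,1)$-form $\beta$ with $dd^c\beta=0$ and $\int\Phi\wedge\beta=1$.

(c) [La99, Lemme 3.3] Let $\gamma$ be a smooth real $(1,1)$-form with $\int\gamma\wedge g^{n-1}\ge0$ for all Gauduchon metrics $g$. Then $\gamma+dd^c\psi\ge0$ for some quasi-psh function $\psi$.

(d) [TW10] Given a hermitian metric $\gamma$ and a smooth positive volume form $dV$, there are a smooth $\psi$ and a constant $c>0$ with $\gamma+dd^c\psi>0$ and $(\gamma+dd^c\psi)^n=c\,dV$.

(e) [De92], [DPa04, Theorem 3.2] Suppose $\gamma+dd^c\psi\ge0$, with $\gamma$ smooth and not necessarily closed, and let $\kappa>0$. Then there are a quasi-psh function $\psi_\kappa$ with $\gamma+dd^c\psi_\kappa\ge-\kappa\omega$ and a composition $\mu:Y\to X$ of blow-ups with smooth centers, such that $dd^c(\psi_\kappa\circ\mu)$ is the sum of a smooth form and an effective $\mathbb R$-divisor.

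(f) [De85] Let $G$ be a line bundle with smooth curvature form $\theta$. Let $X(q)$ be the set where $\theta$ is non-degenerate with exactly $q$ negative eigenvalues. Then $h^q(X,kG)\le\frac{k^n}{n!}\int_{X(q)}(-1)^q\theta^n+o(k^n)$.

(g) [Ka82], [Vi82], see also [De12]. Let $X$ be projective and $N$ a line bundle. Let $\Delta$ be a simple normal crossing $\mathbb Q$-divisor with coefficients in $[0,1)$ such that $N-\Delta$ is nef. Then $H^q(X,K_X+N)=0$ for $q>n-\nu(N-\Delta)$.

We abbreviate $\alpha_\psi=\alpha+dd^c\psi$. Suppose $n=3$, $d\alpha=0$, $dd^c\beta=0$ and $\psi$ is smooth. Then Stokes' formula gives
$$\int\alpha_\psi^3=\int\alpha^3,\qquad \int\alpha_\psi^2\wedge\beta=\int\alpha^2\wedge\beta .$$

**1.4 Remark.** Let $L$ be a nef line bundle on a threefold, with curvature form $\alpha$.

Suppose $dd^c\omega=0$ and choose $\varphi$ with $\alpha_\varphi+\varepsilon\omega\geq0$. By 1.3(a),
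$$0\le\int(\alpha_\varphi+\varepsilon\omega)^3=L^3+3\varepsilon\int\alpha^2\wedge\omega+O(\varepsilon^2).$$
Hence $L^3\ge0$. It clearly suffices to have such a metric on a modification.

On a surface every Gauduchon metric is $dd^c$-closed, so in the same way nef classes have non-negative square. Thus $L^2\cdot D\ge0$ for every prime divisor $D$, and $L^3\ge0$ whenever a multiple of $L$ is effective.

## §2. Morse type inequalities for nef classes

In this section $X$ is a compact complex threefold. We first dispose of the situations which are algebraic for a simple reason.

**2.1 Lemma.** *Let $L$ be a nef $\mathbb Q$-line bundle with $L^3\geq0$. If $X$ is not Moishezon, then $L^3=0$ and $L^2\cdot B=0$ for every line bundle $B$.*

*Proof.* Suppose the contrary. We may assume that $L$ is a line bundle. There is then a line bundle $B$ such that $G=aL+B$ satisfies $G^3\ge ca^2$ for some $c>0$ and all large integers $a$.

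Since $L$ is nef, $G$ has a curvature form $\theta\ge-C\omega$ with $C$ independent of $a$. On $X(2)$ we have $\theta^3\le 3C^2(\theta+C\omega)\wedge\omega^2$. Hence $\int_{X(2)}\theta^3=O(a)$ by 1.3(a). Riemann–Roch and 1.3(f) give
$$h^0(kG)\ge\chi(kG)-h^2(kG)\ge\frac{k^3}{6}\big(ca^2-O(a)\big)-o(k^3).$$
So $G$ is big for large $a$, and $X$ is Moishezon. ∎

The next proof uses the method of Chiose [Ch16], in the sharp form found by Popovici [Po16]. The point here is that the uncontrolled quantity $m$ below cancels.

**2.2 Proposition.** *Let $\alpha$ be nef with $\int\alpha^3\ge0$. Let $\beta$ be a smooth real $dd^c$-closed $(1,1)$-form with $\int\alpha^2\wedge\beta=1$. Then for every small $t>0$ there is a quasi-psh function $\psi$ with $\alpha+t\beta+dd^c\psi\ge0$.*

*Proof.* Choose a hermitian metric $\omega$ with $-\omega\le\beta\le\omega$, and put $\eta=t\beta+2t\omega>0$. Let $G=g^2$, where $g$ is a Gauduchon metric normalized by $\int\omega\wedge G=1$. By nefness and 1.3(d) we can solve
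$$\chi=\alpha_\varphi+\eta>0,\qquad \chi^3=c\,\omega\wedge G .$$

Set $m=\int\chi^2\wedge\omega>0$. By 1.3(a) the mass of $\chi$ is bounded independently of $G$ and of $t\le1$. Therefore $\int\alpha_\varphi^2\wedge\omega=m+O(t)$, and
$$c=\int(\alpha_\varphi+\eta)^3=\int\alpha^3+3t+6t\int\alpha_\varphi^2\wedge\omega+O(t^2)\ \ge\ 3t+6tm-O(t^2).$$
So $c\ge6tm$ for $t\le t_0$, with $t_0$ independent of $G$.

Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $\chi$. Then
$$\chi\wedge G\ge\lambda_1\,\omega\wedge G,\qquad \chi^2\wedge\omega\ge\tfrac13\lambda_2\lambda_3\,\omega^3=\frac{c}{3\lambda_1}\,\omega\wedge G .$$
The Cauchy–Schwarz inequality gives $m\int\chi\wedge G\ge c/3\ge2tm$. But $\int\chi\wedge G=\int(\alpha+t\beta)\wedge G+2t$. Hence $\int(\alpha+t\beta)\wedge G\ge0$, and 1.3(c) applies. ∎

**2.3 Theorem.** *Suppose that $X$ is not Moishezon, and fix a Gauduchon metric $\omega_X$. Let $L$ be a nef $\mathbb Q$-line bundle with curvature form $\alpha$, such that $L^3\ge0$ and $L^2\ne0$. Then there are constants $A,M,b>0$ with the following property. For every $\kappa>0$ there are a modification $\mu:Y\to X$, with $Y$ smooth, and hermitian metrics $\omega\ge\frac12\mu^*\omega_X$ and $\sigma$ on $Y$ such that:*

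(a) *$dd^c\omega\le A\omega^2$ and $dd^c\sigma=3\kappa\,dd^c\omega$;*

(b) *for every sufficiently small $\delta>0$ there is a positive current $\chi=\mu^*\alpha+\delta\sigma+dd^c\psi$ with*
$$\int_Y\chi\wedge\omega^2\le M,\qquad \chi_{ac}^2\ge b\delta\,\omega^2\quad\text{almost everywhere.}$$

*Proof.* (1) Choose $\beta$ by 1.3(b), and fix $t$ as in 2.2. Choose $A>0$ with $dd^c\omega_X\le\frac A4\omega_X^2$, and put
$$M=\int\alpha\wedge\omega_X^2+1,\qquad b=\frac{t}{12M}.$$

Given $\kappa$, apply 1.3(e) to the current of 2.2 and remove the divisorial part. We obtain $\mu:Y\to X$ and a smooth form
$$\sigma_0=\mu^*(\alpha+t\beta)-\theta_E\ \ge-\kappa\,\mu^*\omega_X,$$
where $\theta_E$ is closed and represents an $\mathbb R$-divisor $E$. From now on we write $\alpha$ for $\mu^*\alpha$. We have $dd^c\sigma_0=0$. Lemma 2.1, applied on $Y$, shows that
$$\int\alpha^3=0,\qquad\int\alpha^2\wedge\sigma_0=t .$$

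As $\mu$ is a composition of blow-ups, there is a closed real $(1,1)$-form $\theta_0$ with $\mu^*\omega_X+\theta_0>0$. For $0<\varepsilon_0\le\frac12$ put
$$\omega=\mu^*\omega_X+\varepsilon_0\theta_0,\qquad\sigma=\sigma_0+3\kappa\omega .$$
Then $\omega$ is a hermitian metric, $\omega\ge\frac12\mu^*\omega_X$, $\sigma\ge\kappa\omega$, and (a) holds.

The form $\mu^*\omega_X^2$ is $dd^c$-closed. So by 1.3(a) every positive current $\chi=\alpha+\delta\sigma+dd^c\psi$ with $\delta\le 1$ satisfies
$$\int\chi\wedge\omega^2=\int\chi\wedge\mu^*\omega_X^2+O(\varepsilon_0)=M-1+O(\delta)+O(\varepsilon_0).$$
The implied constants depend on $Y$ and $\kappa$, but not on $\psi$. We fix $\varepsilon_0$ so small that $\int\chi\wedge\omega^2\le M$ for all small $\delta$.

(2) Let $\mathcal H$ be the set of smooth positive definite forms $\chi=\alpha_\psi+\delta\sigma$. It is convex, and it is non-empty because $\alpha$ is nef. For $\chi\in\mathcal H$ we have $\int\alpha_\psi^2\wedge\omega=\int\chi^2\wedge\omega+O(\delta)\ge-O(\delta)$. Hence, for $\delta$ small,
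$$\int\chi^3=3\delta\Big(t+3\kappa\int\alpha_\psi^2\wedge\omega\Big)+O(\delta^2)\ \ge\ 2t\delta .$$
(This way of bounding volumes from below on a threefold goes back to [TW12].)

Let $f>0$ be smooth with $\int f\omega^3=1$. By 1.3(d) there is $\chi\in\mathcal H$ whose eigenvalues satisfy $\lambda_1\lambda_2\lambda_3=cf$, and $c\ge2t\delta$ by the above. Put $a=\sqrt{t\delta/3M}$. Then
$$\int\frac{f}{F(\chi)^2}\,\omega^3=\frac1c\int\lambda_3\,\omega^3\le\frac{3M}{2t\delta}=\frac1{2a^2}.$$
So the set $\{F(\chi)\le a\}$ has measure at most $\frac12$ with respect to $f\omega^3$, and
$$\int\min\big(F(\chi),a\big)\,f\,\omega^3\ge\frac a2 .\tag{2.4}$$

(3) We pass from (2.4) to a pointwise bound by duality; compare [To26], where the determinant is treated in a similar spirit. Let
$$\mathcal K=\{g\in L^2(Y)\,;\ g\le F(\chi)\text{ a.e. for some }\chi\in\mathcal H\}.$$
This set is convex since $F$ is concave. We claim that the constant $a/2$ lies in its closure.

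Otherwise there is $f\in L^2$ with $\sup_{g\in\mathcal K}\int gf\omega^3<\frac a2\int f\omega^3$. As $\mathcal K$ is stable under subtraction of non-negative functions, $f\ge0$. We normalize $\int f\omega^3=1$. The functions $\min(F(\chi),a)$ lie in $\mathcal K$ and are uniformly bounded. So the strict inequality persists for them when $f$ is replaced by a smooth positive probability density close to $f$ in $L^1$. This contradicts (2.4).

Thus there are $\chi_j\in\mathcal H$ and $g_j\le F(\chi_j)$ with $g_j\to a/2$ in $L^2$. Normalize the potentials by $\sup\psi_j=0$. A subsequence of $\chi_j$ then converges to a positive current $\chi=\alpha+\delta\sigma+dd^c\psi$.

For $s>0$ and smooth local orthonormal vector fields $\xi_1,\xi_2$ we have $s\chi_j(\xi_1)+s^{-1}\chi_j(\xi_2)\ge2g_j$. Passing to the limit and taking absolutely continuous parts, we get
$$s\chi_{ac}(\xi_1)+s^{-1}\chi_{ac}(\xi_2)\ge a\quad\text{a.e.}$$
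We use this for a countable family of triples $(s,\xi_1,\xi_2)$ which is dense at every point. By 1.2, $F(\chi_{ac})\ge a/2=\sqrt{b\delta}$ almost everywhere. ∎

## §3. Regularization outside curves

Let $(Y,\omega)$ be a compact hermitian threefold. We need a smoothing procedure which respects the non-linear inequality in 2.3(b). A variant of Demailly's convolution [De94] does this. Since the statement is not the usual one, we give the proof.

Take charts $z_i$ and a subordinate partition of unity $\pi_i$. For $x\in Y$ consider the map
$$y\longmapsto\sum_i\pi_i(x)\,(dz_i)_x^{-1}\big(z_i(y)-z_i(x)\big)\in T_xY .$$
It is holomorphic near $x$ and tangent to the identity at $x$. Its inverse $e_x$ is defined on a ball of fixed radius in $T_xY$ and depends smoothly on $x$.

Let $\vartheta\ge0$ be a smooth radial function of integral $1$, with compact support in the unit ball of $\mathbb C^3$. For a positive current $\chi=\gamma+dd^c\psi$, with $\gamma$ smooth, and for small $r>0$, put
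$$\psi_r(x)=\int_{T_xY}\psi(e_x(r\zeta))\,\vartheta(\zeta)\,d\lambda(\zeta),\qquad \chi_r(x)=\int_{T_xY}(e_x^*\chi_{ac})(r\zeta)\,\vartheta(\zeta)\,d\lambda(\zeta).$$
Thus $\psi_r$ is a smooth function and $\chi_r(x)$ is a semipositive form on $T_xY$. The mean value inequality gives $\psi-O(r^2)\le\psi_r\le\sup\psi$.

**3.1 Lemma.** *There are a constant $C_Y>0$, depending only on $(Y,\omega)$ and the above choices, and continuous functions $\ell_r$ decreasing to $C_Y\,\nu(\psi,\cdot)$ as $r\downarrow0$, such that*
$$\gamma+dd^c\psi_r\ \ge\ (1-s)\chi_r-s^{-1}\ell_r\,\omega\qquad\text{for all }0<s\le1 .$$
*Moreover:*

(a) *$\chi_r\to\chi_{ac}$ almost everywhere;*

(b) *if $\chi_{ac}^2\ge a\omega^2$ a.e., then $\chi_r^2\ge(1-O(r))\,a\omega^2$;*

(c) *if $\chi_{ac}\wedge\omega\ge a\omega^2$ a.e. on an open set, then $\chi_r\wedge\omega\ge(1-O(r))\,a\omega^2$ on each compact subset, for small $r$.*

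*Proof.* Part (a) is Lebesgue's differentiation theorem. Parts (b) and (c) follow by averaging, because $F$ is concave and $e_x^*\omega=(1+O(r))\omega(x)$ on the ball of radius $r$.

For the main inequality, fix $x$ and use the holomorphic coordinates $z=e_x^{-1}$. Let $u(z)$ be a smooth unitary frame of $TY$ with $u(0)=\mathrm{Id}$, whose covariant derivative for the Chern connection vanishes at $0$. In particular $\bar\partial u(0)=0$. Then $\psi_r(z)=\int\psi(\Phi(z,\zeta))\vartheta\,d\lambda$, where
$$\Phi(z,\zeta)=e_z(r\,u(z)\zeta)=z+r\,u(z)\zeta+r^2H(z,\zeta,r).$$
Here $H$ is smooth, with bounds uniform in $x$, and $\Phi(0,\zeta)=r\zeta$.

Let $\xi$ be a unit vector. At $z=0$ we have
$$p:=\partial_\xi\Phi=\xi+O(r),\qquad q:=\bar\partial_\xi\Phi=O(r^2),\qquad p':=\partial_\xi\bar\partial_\xi\Phi=O(r),$$
and the error terms obey the same bounds after differentiation in $\zeta$. The chain rule gives, as distributions in $\zeta$,
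$$\partial_\xi\bar\partial_\xi(\psi\circ\Phi)=\sum\psi_{j\bar k}p_j\bar p_k+\sum\psi_{j\bar k}q_j\bar q_k+2\,\mathrm{Re}\sum\psi_{jk}p_jq_k+2\,\mathrm{Re}\sum\psi_jp'_j .$$

The last three terms are obtained from $\zeta\mapsto\psi(r\zeta)$ by differential operators which kill constants and whose coefficients are bounded in $C^\infty$. We integrate them against $\vartheta$ and integrate by parts. The result is at most $C\,o_r(x)$ in absolute value, where
$$o_r(x)=\inf_{c\in\mathbb R}\int_{|\zeta|<1}|\psi(r\zeta)-c|\,d\lambda .$$

The first term is, up to normalization, $\chi(p)-\gamma(p)$. We have
$$\gamma(p)=\gamma_x(\xi)+O(r),\qquad \chi(p)\ge(1-s)\chi(\xi)-s^{-1}\chi(p-\xi).$$
Also $\chi(p-\xi)\le Cr^2\,\mathrm{tr}\,\chi$, and the integral of this against $\vartheta$ is at most $Co_r(x)+O(r^2)$, again by parts. Since $\chi\geq\chi_{ac}$, the asserted inequality holds with $Co_r+O(r)$ in place of $\ell_r$. The constant $C$ does not depend on $\gamma$ or $\psi$.

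Choose $C_0$ such that all the functions $\psi\circ e_x+C_0|z|^2$ are psh, and let $m_x(r)$ be their maximum on the ball of radius $r$. Apply the mean value inequality on the ball of radius $2r$ centered at a point where this maximum is attained. This gives
$$o_r(x)\le C\big(m_x(3r)-m_x(r)\big)+O(r^2).$$
The function $m_x(r)$ is convex in $\log r$. It is continuous in $x$, since for $x'$ near $x$ the image under $e_{x'}$ of the ball of radius $r$ lies between the images under $e_x$ of balls of nearby radii. So $m_x(3r)-m_x(r)$ is continuous in $x$ and decreases to $2\log3\cdot\nu(\psi,x)$. We take $\ell_r=C'(m_x(3r)-m_x(r))+C''r$, with $C'$ independent of $\gamma$ and $\psi$. ∎

The loss $\ell_r$ stays large near the Lelong sets. The next two lemmas handle this when those sets have codimension at least $2$. We write $\mathbf 1_U$ for the characteristic function of $U$.

**3.2 Lemma.** *Let $Z\subsetneq Y$ be an analytic set. There is a constant $C$ such that for every neighborhood $U$ of $Z$ and every $\varepsilon'>0$, there is a smooth function $\rho\ge0$ with $\rho>1$ on $Z$ and*
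$$\rho\le\varepsilon'+C\,\mathbf 1_U,\qquad dd^c(\rho\omega)\le(\varepsilon'+C\,\mathbf 1_U)\,\omega^2 .$$

*Proof.* There is a smooth function $0\le h\le\frac12$ with zero set $Z$ such that $\log h$ is quasi-psh [DPa04, Lemma 2.1]. For small $s,s'>0$ put $y=s\log(h+s')\le0$. Then $dd^cy\ge-Cs\,\omega$, uniformly in $s'$. For $k\ge1$ let
$$\rho=g(y),\qquad g(y)=2(1-e^y)+\tfrac1k(1-e^{ky}).$$
We have $0\le g\le3$, $-3\le g'<0$ and $g''\le g'$.

We expand
$$dd^c(\rho\omega)=g'\,dd^cy\wedge\omega+g''\,dy\wedge d^cy\wedge\omega+g'\,(dy\wedge d^c\omega-d^cy\wedge d\omega)+\rho\,dd^c\omega .$$
Restrict this to a $2$-plane $P$ and put $N=|\partial y_{|P}|$. The second term equals $-c|g''|N^2\omega^2$, with a numerical constant $c>0$. The third is at most $C|g'|N\omega^2$. Maximizing over $N$, we find
$$dd^c(\rho\omega)\le C\Big(s+\frac{g'^2}{|g''|}+\rho\Big)\omega^2 .$$
The bracket is bounded everywhere, since $g'^2/|g''|\le3$.

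Now choose $k$ large. Then choose $s$ so small that $|y|\le1/k$ outside $U$, whatever $s'$ is, and $s\le 1/k$. Outside $U$ we get $\rho\le3/k$ and $g'^2/|g''|\le9e/k$, which gives the required bounds. Finally choose $s'$ so small that $y\le-1$ on $Z$. Then $\rho>1$ on $Z$. ∎

**3.3 Lemma.** *Let $Z\subset Y$ be an analytic set of dimension $\le1$. There is a continuous function $w$ with $\omega+dd^cw\ge0$ such that, for every $R>0$,*
$$(\omega+dd^cw)_{ac}\wedge\omega\ge R\,\omega^2$$
*almost everywhere in some neighborhood of $Z$.*

*Proof.* For $p\in Z$ choose a coordinate ball centered at $p$ in which $Z\smallsetminus\{p\}$ is smooth and the reduced ideal of $Z$ has generators $f=(f_1,\dots,f_m)$. The function $w_p=|f|+|z|$ is Lipschitz and psh. Outside $Z$ it satisfies
$$i\partial\bar\partial w_p\ \ge\ \frac{1}{4|f|}\sum i\,df_j\wedge d\bar f_j+\frac1{4|z|}\sum i\,dz_j\wedge d\bar z_j .$$
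At a smooth point of $Z$ the map $f$ has rank $\geq2$, so $\sum i\,df_j\wedge d\bar f_j\wedge\omega$ is positive on every $2$-plane. Near $p$ we use the second term instead. Hence $dd^cw_p\wedge\omega/\omega^2$ tends to $+\infty$ at every point of $Z$ in the ball, uniformly on $2$-planes.

Take finitely many cut-off functions $\pi_p\ge0$, supported in such balls, whose positivity sets cover $Z$. Since $w_p$ is Lipschitz, $dd^c(\pi_pw_p)\ge\pi_p\,dd^cw_p-C\omega$. So a small positive multiple of $\sum\pi_pw_p$ has the required properties. ∎

## §4. A vanishing criterion on hermitian threefolds

We now make $(*)$ precise. The identity behind it is of the $\partial\bar\partial$-Bochner type of Siu [Siu82], which Berndtsson [Be02] used on non-Kähler manifolds. Instead of harmonic representatives we use representatives whose derivative is primitive. With this choice the torsion enters only through $dd^c\Omega$.

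**4.1 Theorem.** *Let $(Y,\Omega)$ be a compact hermitian threefold and $N$ a line bundle with $H^0(Y,-N)=0$. Let $h$ be a singular metric on $N$ with curvature $\Theta\ge-C\Omega$, and let $Z\subset Y$ be closed. Assume that:*

(a) *$\Theta_{ac}\wedge\Omega-dd^c\Omega\ge a\,\Omega^2$ almost everywhere, for some constant $a>0$;*

(b) *the local weights of $h$ are locally integrable on $Y\smallsetminus Z$;*

(c) *for every $R>0$, $\Theta_{ac}\wedge\Omega\ge R\,\Omega^2$ almost everywhere in some neighborhood of $Z$.*

*Then $H^1(Y,-N)=0$.*

*Proof.* Suppose that $u_0$ is a smooth $\bar\partial$-closed $(0,1)$-form with values in $-N$ which is not exact.

(1) First consider a smooth metric $e^{-\varphi}$ on $N$, with curvature $\theta$. The $(1,0)$-part of the Chern connection of $-N$ is $D'=\partial+\partial\varphi\wedge\,$. The operator $f\mapsto\Lambda_\Omega D'\bar\partial f$ on sections of $-N$ has, up to a constant, the principal symbol of the Laplacian. So it has index $0$, and the operator
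$$(c,f)\longmapsto\Lambda_\Omega D'(cu_0+\bar\partial f),\qquad c\in\mathbb C,$$
has index $1$. Take $(c,f)\neq(0,0)$ in its kernel and put $u=cu_0+\bar\partial f$. Then $u\ne0$, because $u_0$ is not exact and $H^0(Y,-N)=0$. Moreover $\bar\partial u=0$ and $D'u$ is primitive.

Put $v=e^{\varphi}\bar u$. This is a $(1,0)$-form with values in $N$, and
$$\partial v=\partial\varphi\wedge v,\qquad\bar\partial v=e^\varphi\,\overline{D'u}.$$
The first relation gives $\partial\bar\partial v=\partial\bar\partial\varphi\wedge v+\partial\varphi\wedge\bar\partial v$. Hence the global semipositive form $T=i\,v\wedge u=i\,v\wedge\bar v\,e^{-\varphi}$ satisfies
$$dd^cT=\theta\wedge T-\frac1{2\pi}\,e^{-\varphi}\,\bar\partial v\wedge\overline{\bar\partial v}.$$

We multiply by $\Omega$ and integrate by parts. Since $\bar\partial v$ is primitive, the pointwise Hodge–Riemann relation yields
$$c_0\int|\bar\partial v|^2\,dV+\int a_\theta\,|v|^2\,dV\le0 .\tag{4.2}$$
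Here $c_0>0$ is a numerical constant, $a_\theta$ is the smallest eigenvalue of $\theta\wedge\Omega-dd^c\Omega$ with respect to $\Omega^2$, and the norms include the weight $e^{-\varphi}$.

(2) Write $h=h_\infty e^{-\psi}$ with $h_\infty$ smooth. Apply Lemma 3.1 to the current $\Theta+C\Omega$ and a sequence $r_j\downarrow0$. The smooth metrics $h_j=h_\infty e^{-\psi_{r_j}}$ satisfy $C_1^{-1}h_\infty\le h_j\le C_1h$. The corresponding functions $a_j$ have three properties:

- $a_j\ge-C_2$ on $Y$;
- $\liminf a_j\ge a$ almost everywhere;
- $a_j\ge a$ on a fixed open neighborhood $U$ of $Z$, for $j$ large.

The first follows from 3.1 with $s=1$. For the second, use (a), 3.1(a) and the vanishing of Lelong numbers almost everywhere, and let $s\to0$. The third follows from (c) and 3.1(c), with $s=\frac12$ and $R$ large.

Let $v_j$ be the form given by step (1) for $h_j$, normalized by $\int|v_j|^2_{h_j}dV=1$. By (4.2), $\int|\bar\partial v_j|_{h_j}^2dV\le C_2/c_0$. The sets $E_j=\{a_j<a/2\}$ lie in $Y\smallsetminus U$, and their measure tends to $0$. Again by (4.2),
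$$\int_{E_j}|v_j|^2_{h_j}\,dV\ \ge\ \frac{a}{a+2C_2}.\tag{4.3}$$

(3) We show that such a concentration is impossible. (Hörmander's estimate on small balls is put to a related use in [Qi26].) For small $\varrho>0$, cover $Y\smallsetminus U$ by finitely many coordinate balls $B_i$ of radius $\varrho$. We arrange that the doubled balls $2B_i$ are relatively compact in $Y\smallsetminus Z$, and that their overlap is bounded independently of $\varrho$.

The curvatures of the $h_j$ are uniformly bounded below. So Hörmander's estimate [Hö65], applied to each coefficient, gives a decomposition $v_j=v'_{ij}+v''_{ij}$ on $2B_i$, with $v'_{ij}$ holomorphic and
$$\int_{2B_i}|v''_{ij}|^2_{h_j}\,dV\le C_3\,\varrho^2\int_{2B_i}|\bar\partial v_j|^2_{h_j}\,dV .$$
As $h_j\ge C_1^{-1}h_\infty$, the $v'_{ij}$ are bounded in the unweighted space $L^2(2B_i)$. Hence they are bounded on $B_i$ by a constant depending only on $\varrho$. Therefore
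$$\int_{E_j}|v_j|^2_{h_j}\,dV\le C_4\,\varrho^2+C(\varrho)\int_{E_j}e^{-\psi}\,dV .$$
By (b), the last integral tends to $0$ as $j\to\infty$. For small $\varrho$ this contradicts (4.3). ∎

## §5. The vanishing theorem for threefolds

We prove a slightly more general statement in degree two.

**5.1 Theorem.** *Let $X$ be a compact complex threefold, $N$ a line bundle and $\Delta$ a $\mathbb Q$-divisor with coefficients in $[0,1)$. Assume that $L=N-\Delta$ is nef, $L^3\ge0$ and $L^2\ne0$. Then*
$$H^0(X,-N)=H^1(X,-N)=0 .$$

*Proof.* Fix a curvature form $\alpha$ of $L$ and a Gauduchon metric $\omega_X$. By 1.3(c) the class of $\alpha$ contains a positive current, which is non-zero because $L\ne0$ in Bott–Chern cohomology. So $\int\alpha\wedge\omega_X^2>0$. Hence $-N$ has negative degree, and $H^0(X,-N)=0$.

Let $\mu:Y\to X$ be a modification with $Y$ smooth, and let $E\ge0$ be an exceptional divisor. Then $\mu_*\mathcal O_Y(E)=\mathcal O_X$. The Leray spectral sequence gives
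$$H^0(Y,-\mu^*N+E)=0,\qquad H^1(X,-N)\hookrightarrow H^1(Y,-\mu^*N+E).\tag{5.2}$$

**Case 1: $X$ is Moishezon.** Choose $Y$ projective such that $\mu^*\Delta$ has simple normal crossing support, and put $E=\lfloor\mu^*\Delta\rfloor$. By 1.3(b) we have $(\mu^*L)^2\ne0$. We conclude by (5.2), Serre duality and 1.3(g).

**Case 2: $X$ is not Moishezon.** We construct the data required in Theorem 4.1. The order of the choices matters.

(A) *Constants depending only on the data on $X$.* Let $A,M,b$ be given by Theorem 2.3. Let $d<1$ bound the coefficients of $\Delta$, with $d\geq0$. By Lelong's inequality there is $V>0$ with $\int_D\omega_X^2\ge V$ for all prime divisors $D\subset X$. Put
$$\tau=\min\Big(1,\frac{(1-d)V}{8M}\Big),\qquad\kappa=\frac{\tau b}{200A}.$$

(B) *The modification and the current.* Take $\mu:Y\to X$, $\omega$ and $\sigma$ as in 2.3 for this $\kappa$, and write $\alpha$ for $\mu^*\alpha$. Choose $C_1$ with $\sigma+3\kappa\omega\le C_1\omega$. Fix $\delta>0$ so small that 2.3(b) applies and
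$$2C_1^2\delta\le\tau b/20 .$$
Let $\chi=\alpha+\delta\sigma+dd^c\psi$ be the resulting current, and put $\varepsilon=\kappa\delta$.

(C) *The divisorial part.* Put $c=\varepsilon/2C_Y$, with $C_Y$ as in 3.1. By [Siu74] there are only finitely many prime divisors $D_i$ along which the generic Lelong number $\nu_i$ of $\psi$ is at least $c$. Put $D=\sum\nu_iD_i$. Then
$$\chi'=\chi-[D]=\alpha+\delta\sigma-\theta_D+dd^c\psi'$$
is a positive current, where $\theta_D$ is a smooth curvature form of $D$ and $\psi'$ is quasi-psh. We have $\chi'_{ac}=\chi_{ac}$. The set $Z_1=\{\nu(\psi',\cdot)\ge c\}$ is analytic of dimension $\le1$.

Put $B=\mu^*\Delta+\tau D$. If $D_i$ is not exceptional, then
$$\nu_i\,\frac V4\le\nu_i\int_{D_i}\omega^2\le M,$$
so $\tau\nu_i\le(1-d)/2$. Hence $\lfloor B\rfloor$ is exceptional. By (5.2) it suffices to prove $H^1(Y,-N')=0$ for
$$N'=\mu^*N-\lfloor B\rfloor .$$
Let $Z$ be the union of $Z_1$ and the singular locus of $\mathrm{Supp}\,B$. It has dimension $\le1$.

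(D) *The metrics.* Apply Lemma 3.1 to $\chi'$, and let $C_2$ be an upper bound for all the functions $2\ell_r$. Let $w$ be given by Lemma 3.3 for $Z$. Let $\rho$ be given by Lemma 3.2, for a neighborhood $U$ of $Z$ and a number $\varepsilon'\in(0,1)$ which will be specified in (E).

On the compact set $\{\rho\le1\}$, which is disjoint from $Z_1$, the continuous functions $2\ell_r$ decrease to a limit $<\varepsilon$. So for small $r$ we have $2\ell_r\le\varepsilon+C_2\rho$ on all of $Y$. Consider the smooth form
$$\tilde\chi=\alpha+\delta\sigma-\theta_D+dd^c\psi'_r+(\varepsilon+C_2\rho)\,\omega .$$
By 3.1 with $s=\frac12$ we have $\tilde\chi\ge\frac12\chi'_r\ge0$. By 3.1(b), for small $r$,
$$\tilde\chi^2\ge\frac{b\delta}5\,\omega^2 .$$
We define
$$\eta=\delta\sigma+(3\varepsilon+C_2\rho)\,\omega,\qquad\Omega=\tilde\chi+\eta .$$
Then $\Omega$ is a hermitian metric with $\Omega\ge\varepsilon\omega$. By 2.3(a),
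$$dd^c\Omega=10\,\varepsilon\,dd^c\omega+2C_2\,dd^c(\rho\omega).$$

Since $L$ is nef, $\mu^*L$ has a smooth curvature form $\alpha'\ge-\tau\varepsilon\omega$. As in [DP03], we use a convex combination of two metrics:
$$\Theta=\tau(\alpha-\theta_D+dd^c\psi'_r)+(1-\tau)\alpha'+\tau\varepsilon\,dd^cw+\big[B-\lfloor B\rfloor\big].$$
The Bott–Chern class of $\Theta$ is $\mu^*L-\tau D+B-\lfloor B\rfloor=c_1(N')$. So $\Theta$ is the curvature of a singular metric on $N'$. Up to a continuous factor, its local weights are those of the divisor $B-\lfloor B\rfloor$. They are therefore locally integrable outside $Z$, which is 4.1(b).

(E) *The curvature estimate.* By construction,
$$\Theta\ge\tau(\tilde\chi-\eta)+\tau\varepsilon\,(\omega+dd^cw).$$
Multiplying by $\Omega=\tilde\chi+\eta\ge\varepsilon\omega$, we get
$$\Theta_{ac}\wedge\Omega\ \ge\ \tau(\tilde\chi^2-\eta^2)+\tau\varepsilon^2(\omega+dd^cw)_{ac}\wedge\omega .\tag{5.3}$$
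In view of Lemma 3.3, this gives 4.1(c).

Next, $0\le\eta\le(C_1\delta+C_2\rho)\omega$, so $\eta^2\le(2C_1^2\delta^2+2C_2^2\rho^2)\omega^2$. By Lemma 3.2 there is a constant $C_3$, independent of $U$, $\varepsilon'$ and $r$, such that
$$2C_2^2\rho^2\omega^2+2C_2\,dd^c(\rho\omega)\le C_3(\varepsilon'+\mathbf 1_U)\,\omega^2 .$$
The choices of $\kappa$ and $\delta$ give
$$\frac{\tau b\delta}5-10A\kappa\delta-2C_1^2\delta^2\ge\frac{\tau b\delta}{10}.$$
Inserting all this in (5.3), we obtain
$$\Theta_{ac}\wedge\Omega-dd^c\Omega\ \ge\ \Big(\frac{\tau b\delta}{10}-C_3\varepsilon'-C_3\mathbf 1_U\Big)\omega^2+\tau\varepsilon^2(\omega+dd^cw)_{ac}\wedge\omega .$$

The last term is non-negative, and it does not depend on $U$, $\varepsilon'$ or $r$. We choose $U$ so small that this term is at least $C_3\omega^2$ a.e. on $U$, and we choose $\varepsilon'$ with $C_3\varepsilon'\le\tau b\delta/20$. Then we take $\rho$, and finally $r$, as in (D). The right hand side is now at least $\frac{\tau b\delta}{20}\omega^2$. This is 4.1(a).

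Since $H^0(Y,-N')=0$ by (5.2), Theorem 4.1 gives $H^1(Y,-N')=0$. ∎

*Proof of Theorem 0.1.* If $\nu(L)\ge1$, the first paragraph of the preceding proof gives $H^3(X,K_X+L)=H^0(X,-L)^*=0$. If $\nu(L)\ge2$, then $H^2(X,K_X+L)=H^1(X,-L)^*=0$ by Theorem 5.1.

If $\nu(L)=3$, then $L^3>0$, so $X$ is Moishezon by 2.1. Take a composition of blow-ups $\mu:Y\to X$ with smooth centers such that $Y$ is projective. Then $H^1(X,K_X+L)=H^1(Y,K_Y+\mu^*L)=0$ by 1.3(g). ∎

The theorem of [DP03] is stated for normal spaces, and so can ours be.

**5.4 Corollary.** *Let $X$ be a normal compact complex space of dimension $3$, with reflexive canonical sheaf $K_X$, and let $\pi:\hat X\to X$ be a desingularization by blow-ups. Let $L$ be a line bundle such that $\pi^*L$ is nef, $(\pi^*L)^3\geq0$ and $(\pi^*L)^2\ne0$. Then $H^q(X,K_X+L)=0$ for $q\ge2$.*

*Proof.* We have $R^j\pi_*K_{\hat X}=0$ for $j>0$ by [Ta85]. So Theorem 5.1 gives $H^q(X,\pi_*K_{\hat X}\otimes L)=0$ for $q\ge2$. The quotient $K_X/\pi_*K_{\hat X}$ is supported in dimension $\le1$, so its twist by $L$ has no cohomology in these degrees. ∎

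## §6. Threefolds with nef anticanonical or canonical bundle

*Proof of Theorem 0.3.* Theorem 0.1 with $L=-K_X$ gives $H^2(X,\mathcal O_X)=0$. So every class in $H^2(X,\mathbb Z)$ comes from a line bundle. As $c_1(X)^2\ne0$ in $H^4(X,\mathbb R)$, Poincaré duality provides a line bundle $B$ with $K_X^2\cdot B\ne0$. By Lemma 2.1, $X$ is Moishezon. ∎

**6.1 Remark.** In Theorem 0.3 one cannot replace de Rham cohomology by Bott–Chern cohomology. Let $X$ be the product of $\mathbb P^1$ and the standard Hopf surface. Then $-K_X$ is semipositive. Its square has positive integral against the pull-back of a Gauduchon metric of the surface, so it is non-zero in Bott–Chern cohomology. But $X$ is not Moishezon.

For the canonical bundle, the vanishing theorem produces pluricanonical forms as in the Kähler case.

**6.2 Corollary.** *Let $X$ be a compact complex threefold with $K_X$ nef, $K_X^3=0$ and $K_X^2\ne0$. Then*
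$$h^0(X,mK_X)\ge-(2m-1)\,\chi(X,\mathcal O_X)\qquad\text{for all }m\ge2 .$$
*In particular $\kappa(X)\ge1$ if $\chi(X,\mathcal O_X)<0$.*

*Proof.* The right hand side equals $\chi(X,mK_X)$ by Riemann–Roch, and $H^2(X,mK_X)=0$ by Theorem 0.1. ∎

We also obtain Ramanujam's connectedness theorem on all threefolds.

**6.3 Corollary.** *Let $D$ be an effective nef divisor with $D^2\ne0$ on a compact complex threefold. Then $H^0(D,\mathcal O_D)=\mathbb C$. In particular $D$ is connected.*

*Proof.* We have $D^3\ge0$ by 1.4, hence $H^1(X,\mathcal O_X(-D))=0$ by Theorem 5.1. ∎

## §7. A counterexample in dimension five

We prove Theorem 0.2 by means of a non-Kähler family of tori, of the kind introduced by Blanchard [Bl56].

Let $V=\mathbb C^4$, with its standard hermitian metric and volume form $\mathrm{vol}\in\Lambda^4V$. The antilinear Hodge operator on $\Lambda^2V$ is an involution. Its fixed space $W$ is a real form of $\Lambda^2V$, and $w\wedge w=|w|^2\,\mathrm{vol}$ for $w\in W$.

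Fix a non-zero linear form $\lambda$ on $V$, and let $\mathbb P^2$ be the space of lines $l\subset\ker\lambda$. The subspaces $S_l=l\wedge V$ form a holomorphic subbundle $S$ of rank $3$ in the trivial bundle:
$$0\to S\to\Lambda^2V\otimes\mathcal O_{\mathbb P^2}\to Q\to0 .$$
Elements of $S_l$ have square zero, so $S_l\cap W=0$. Hence $W\to Q_l$ is an isomorphism of real vector spaces for every $l$.

A lattice $\Gamma\subset W$ therefore acts freely and properly on the total space of $Q$, by translations along holomorphic sections. The quotient
$$\pi:X=Q/\Gamma\longrightarrow\mathbb P^2$$
is a family of complex $3$-tori. It is diffeomorphic over $\mathbb P^2$ to $\mathbb P^2\times W/\Gamma$. So the globally generated line bundle $L=\pi^*\mathcal O(1)$ satisfies $L^2\ne0$ in $H^4(X,\mathbb R)$.

The bundle $R^1\pi_*\mathcal O_X$ is the quotient of $R^1\pi_*\mathbb C\otimes\mathcal O=\Lambda^2V^*\otimes\mathcal O$ by the bundle $Q^*$ of relative holomorphic $1$-forms. Thus $R^1\pi_*\mathcal O_X=S^*$. Since $\mathcal O_{\mathbb P^2}(-1)$ has no cohomology, the Leray spectral sequence gives
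$$H^1(X,-L)=H^0(\mathbb P^2,S^*(-1))=\mathrm{Hom}(S,\mathcal O(-1)).$$
As $\lambda$ vanishes on $l$, contraction with $\lambda$ maps $l\wedge V$ onto $l$. This is a non-zero element of $\mathrm{Hom}(S,\mathcal O(-1))$. Hence $H^1(X,-L)\ne0$, and $H^4(X,K_X+L)\ne0$ by Serre duality.

For $n>5$ we take $X\times\mathbb P^{n-5}$ with the pull-back of $L$. ∎
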